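\documentclass[11pt, a4paper]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\calF}{\mathcal F}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{notation}[teo]{Notation}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}

\begin{document}
\title{Polynomial manifolds with non-zero Euler characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in each even dimension $n\geq 4$ there is a closed manifold with non-zero Euler characteristic which has an atlas whose transition maps are polynomial of degree at most $2$. Thus Chern's conjecture on affine manifolds does not extend to polynomial manifolds. We also show that it does extend in dimension $2$.
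\end{abstract}

\maketitle

\section{Introduction}

An atlas on a manifold is called \emph{polynomial} if its transition maps are locally given by polynomials. When these polynomials have degree $1$ the atlas is \emph{affine}, and a conjecture of Chern asserts that a closed manifold with an affine atlas has Euler characteristic zero.

The conjecture was proved for surfaces by Benz\'ecri \cite{Ben} (see also Milnor \cite{Mil}). In higher dimension it is known in several cases, for instance for complete manifolds \cite{KS}, for manifolds locally isometric to a product of hyperbolic planes \cite{BG}, and for manifolds with a parallel volume form \cite{Kli}. In the opposite direction, Smillie \cite{Smi} found closed manifolds with non-zero Euler characteristic whose tangent bundle has a flat connection. His connections are allowed to have torsion, so they provide no atlas.

Polynomial atlases have been studied as a substitute for affine ones. Benoist \cite{Beno} constructed a nilmanifold with no complete affine structure, whereas by Dekimpe and Igodt \cite{DI} every polycyclic-by-finite group acts properly and cocompactly on some $\R^n$ by polynomial automorphisms; see also \cite{BD}. The closed manifolds obtained from these actions have Euler characteristic zero. This leads to the polynomial form of Chern's problem: must a closed manifold with a polynomial atlas have Euler characteristic zero? As far as we know, the question has not been answered before.

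The existence of such an atlas is a real restriction. For example $S^3$ is parallelizable but has no polynomial atlas, since the continuation of one chart would immerse it in $\R^3$.

We show in Theorem \ref{main} that this difficulty disappears after stabilization. If $M$ is a closed manifold of dimension $n\geq 3$ with flat tangent bundle, then
$$M\ \#\ N(S^1\times S^{n-1})\ \#\ N(S^2\times S^{n-2})$$
has a polynomial atlas of degree at most $2$ for all large $N$. The added summands do not change the Euler characteristic. Together with Smillie's examples this gives a negative answer in every even dimension $n\geq4$ (Corollary \ref{chern}), while for $n=2$ the answer is positive (Proposition \ref{surfaces}). Our method does not produce atlases of degree $1$, so it does not decide Chern's conjecture itself.

The proof starts from an affine structure which degenerates in finitely many balls, called pleats. These are a variant of the wrinkles of Eliashberg and Mishachev \cite{EM-wr}; the idea of joining holes and comparing them with a standard one is borrowed from the work of Borman, Eliashberg and Murphy on contact structures \cite{BEM}. The new point is a counting argument. We create $N$ boundary components, each of which can be glued into a pleat. This produces many new pleats, but they can be merged into $L$ pleats, with $L$ independent of $N$. Hence for large $N$ there are enough boundary components for all the pleats, old and new. Section \ref{pleats} contains the operations on pleats which make this argument work.

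\section{Basic properties of polynomial atlases}

Manifolds and maps are smooth. Unless otherwise stated, balls and discs are closed and smoothly embedded. We denote by $\Aut(\R^n)$ the group of polynomial maps $\R^n\to\R^n$ with polynomial inverse.

\begin{defi}
An atlas is \emph{polynomial} (of degree at most $d$) if each transition map agrees near each point with a polynomial map (of degree at most $d$).
\end{defi}

The inverse of a transition map is a transition map, so these polynomial maps belong to $\Aut(\R^n)$. As usual, a polynomial atlas on a connected manifold $M$ determines a holonomy homomorphism $\pi_1(M)\to\Aut(\R^n)$ and an equivariant immersion $\wt M\to\R^n$ of the universal cover, the developing map.

An automorphism is \emph{tame} if it is a composition of affine automorphisms and maps of the form $(x_1+p(x_2,\dots,x_n),x_2,\dots,x_n)$. We need two facts which can be found in \cite[Chapter 5]{vdE}; the first is due to Jung and van der Kulk, the second to Derksen.

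\begin{teo}\label{groups}
\begin{enumerate}
\item $\Aut(\R^2)$ is the free product of the affine group $A$ and of the group $T$ of the automorphisms $(ax+b,\,cy+p(x))$, amalgamated over $A\cap T$.
\item If $n\geq3$, the group of tame automorphisms of $\R^n$ is generated by the affine ones and by $(x_1+x_2^2,x_2,\dots,x_n)$.
\end{enumerate}
\end{teo}

We will also use the following classical results. For the first two, due to Gromov and Phillips and to Smale and Hirsch, see \cite{Gro} and \cite{EM-book}; for the third see \cite{Mos} and \cite{Ban}.

\begin{teo}\label{soft}
\begin{enumerate}
\item Let $V$ be a connected $n$-manifold without boundary, $H\subset V$ a properly embedded, possibly empty, $n$-dimensional submanifold with connected complement, and $p\in V\setminus H$. Let $\calF$ be a foliation of codimension $n$ on a manifold $E$, with normal bundle $N\calF$. Let $\varphi\colon TV\to N\calF$ be a fibrewise isomorphism which near $H$ is induced by a map transverse to $\calF$. Then over $V\setminus\{p\}$ the map $\varphi$ is homotopic, through fibrewise isomorphisms and relative to $H$, to one induced by a map $V\setminus\{p\}\to E$ transverse to $\calF$.
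\item Two immersions $S^{n-1}\to\R^n$ are regularly homotopic if their differentials are homotopic through fibrewise injective maps.
\item Let $\nu,\nu'$ be positive volume forms with the same integral on a compact connected oriented manifold. If they agree near a union $\Gamma$ of boundary components, then $\phi^*\nu=\nu'$ for a diffeomorphism $\phi$ which is the identity near $\Gamma$.
\end{enumerate}
\end{teo}

Polynomials enter our construction through the next lemma. It is the real version of a theorem of Anders\'en \cite{And} (compare \cite{Tur}), and we include the short proof.

\begin{lem}\label{approx}
Let $\Omega\subset\R^n$ be a ball, $n\geq2$, and let $\Theta\colon\Omega\to\R^n$ be an embedding with constant positive Jacobian determinant. On each compact subset of $\Int\Omega$ the map $\Theta$ is a $C^1$-limit of tame automorphisms.
\end{lem}

\begin{proof}
After a homothety we may assume that $\Theta$ preserves volume. By the disc theorem $\Theta$ extends to a compactly supported diffeomorphism of $\R^n$. By Theorem \ref{soft}(3) we can correct it outside a slightly smaller ball and obtain a volume preserving diffeomorphism $h$ of $\R^n$. The maps
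$$h_s(x)=s\,h(0)+\frac{h(sx)-h(0)}{s}$$
form a volume preserving isotopy from a linear map to $h$. Dividing the time interval, we see that it suffices to approximate on compact sets the flow of a divergence free vector field $\xi$ on $\R^n$.

If $a_i=\int_0^{x_n}\xi_i\,dx_n$, then
$$\xi=\xi_n(x_1,\dots,x_{n-1},0)\,\partial_n+\sum_{i<n}\left(\partial_na_i\,\partial_i-\partial_ia_i\,\partial_n\right).$$
Approximate $\xi_n$ and the $a_i$ by polynomials, and write the polynomial $a_i$ as a sum of terms $q\cdot(x_i+cx_n)^m$ with $c\in\R$ and $q$ independent of $x_i,x_n$. Then $\xi$ becomes a finite sum of fields $p\,v$, where $v$ is a constant vector and $p$ is a polynomial with $\partial_vp=0$. The flow $x\mapsto x+tp(x)v$ of such a field is tame. The product formula for the flow of a sum concludes the proof.
\end{proof}

We can already settle the case of surfaces. The estimate at the end of the proof is the usual simplicial argument for Milnor's inequality (see \cite{Sul}).

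\begin{prop}\label{surfaces}
A closed surface $\Sigma$ with a polynomial atlas has $\chi(\Sigma)=0$.
\end{prop}

\begin{proof}
We may assume that $\Sigma$ is connected and oriented. It is not a sphere, because of the developing map. Suppose that $\chi(\Sigma)<0$.

By Theorem \ref{groups}(1), $\pi_1(\Sigma)$ acts on the Bass--Serre tree whose vertices are the cosets $gA$ and $gT$, with $gA$ adjacent to $gT$. Attach to $gA$ the image under $g$ of the standard connection of $\R^2$, and to $gT$ the image of the line field $\R\partial_y$. These objects depend only on the cosets, and the line field of a vertex is parallel for the connections of the adjacent vertices.

Take an equivariant map from $\wt\Sigma$ to the tree, transverse to the midpoints of the edges. The preimage of the midpoints projects to finitely many disjoint circles in $\Sigma$. After a homotopy none of them bounds a disc. Cut $\Sigma$ along these circles and pull back the above objects by the developing map. Each piece gets either a line field or a flat connection on its tangent bundle, and a piece $\Sigma_i$ of the second kind has a parallel line field along its boundary. There is at least one circle, since $T\Sigma$ has neither a line field nor a flat connection \cite{Mil}.

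Let $m_i\in\Z=\pi_1(\R P^1)$ be the obstruction to extending the boundary line field over $\Sigma_i$, so that $|\sum m_i|=2|\chi(\Sigma)|$. All pieces have non-positive Euler characteristic, so we get a contradiction if we prove that
$$|m_i|\leq|\chi(\Sigma_i)|.$$

If $\Sigma_i$ is an annulus, both boundary line fields extend to parallel line fields. These are equal or everywhere distinct, hence homotopic, and $m_i=0$.

Otherwise cut $\Sigma_i$ along arcs into $2|\chi(\Sigma_i)|$ hexagons, each having three sides on $\partial\Sigma_i$. Compare the lines at the two ends of an arc by parallel transport. If they are equal, extend them by a parallel line field. If not, extend them by turning from one to the other in one of the two directions of $\R P^1$. For every set of choices, $m_i$ is the sum of the obstructions on the hexagons. In a flat trivialization a hexagon determines three points of $\R P^1=\R/\Z$, and the mean rotation from $a$ to $b\neq a$ is $\{b-a\}-\frac12$, where the braces denote the fractional part. Thus the mean of its obstruction over all choices is $0$ or $\pm\frac12$, and the inequality follows.
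\end{proof}

\section{Pleated maps}\label{pleats}

From now on $n\geq3$. Let $W$ be an oriented $n$-manifold. A map $f\colon W\to\R^n$ is \emph{regular} at a point if its Jacobian determinant there is positive.

\begin{defi}
A \emph{pleat} of $f$ is a compact set $Q\subset\Int W$, together with an orientation preserving identification $Q=D\times[0,1]$, where $D$ is an $(n-1)$-disc, and an orientation preserving embedding $\Psi\colon D\times[-1,1]\to\R^n$, such that
\begin{enumerate}
\item[(a)] $f(y,t)=\Psi(y,F(y,t))$ on $Q$, for a function $F$ with $|F|<1$,
\item[(b)] $\partial_tF>0$ near $\partial Q$.
\end{enumerate}
We call $D$ the \emph{base}, $\partial D\times(0,1)$ the \emph{side}, and the image of $\Psi$ the \emph{box} of the pleat. A \emph{pleated map} is a map with a finite family of disjoint pleats outside which it is regular.
\end{defi}

We allow $f$ to be regular on a whole pleat. We say that a path \emph{leaves} $Q$ if it starts transversally from the side of $Q$, meets no pleat afterwards, and its image under $f$ meets the box of $Q$ only at the initial time.

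If $\Psi^*dx=J(y,z)\,dy\,dz$, the signed volume of a pleat is distributed over its base according to the form
$$\mu=\Big(\int_{F(y,0)}^{F(y,1)}J(y,z)\,dz\Big)\,dy ,$$
which is positive near $\partial D$. Let $\mu^-=\max(-\mu,0)$. The \emph{ratio} of the pleat is
$$r(Q)=\sup_{D'}\ \frac{\int_{D\setminus D'}\mu}{\int_D\mu^-}\ \in(0,+\infty],$$
where $D'$ ranges over the discs in $\Int D$ such that $\mu>0$ on $D\setminus\Int D'$. We have to keep track of this number because polynomial automorphisms have constant Jacobian determinant.

The first lemma produces pleated maps.

\begin{lem}\label{existence}
Let $B\subset\Int W$ be a ball, identified with the unit ball of $\R^n$ compatibly with the orientations. Let $f$ be defined and regular near $W\setminus\Int B$, and assume that $df\colon\partial B\to GL_n^+(\R)$ is null-homotopic. Then:
\begin{enumerate}
\item $f|_{W\setminus\Int B}$ extends to a pleated map on $W$ with all its pleats in $\Int B$;
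\item if $\gamma_1,\gamma_2$ are paths in $W\setminus\Int B$ starting on $\partial B$, and $f(\gamma_1)$, $f(\gamma_2)$ are at positive distance, we can arrange that each pleat is left by a path whose final part is $\gamma_1$ or $\gamma_2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $S=\partial B$. By Theorem \ref{soft}(2) there is a regular homotopy $\sigma_s\colon S\to\R^n$, $0\leq s\leq1$, from $f|_S$ to the inclusion. Let $\nu_s$ be the continuous unit normal field which for $s=0$ points to the side corresponding to $B$. Since $f$ preserves orientation, $\nu_1$ points into the unit ball. Put
$$E_s(x,z)=\sigma_s(x)+z\,\nu_s(x),$$
and orient $S$ so that $E_s$ is regular along $z=0$. By compactness there are constants $r_0,C,\varepsilon_0>0$ such that for all $s$
\begin{equation}\label{unif}
d(x,x')\leq r_0\quad\Longrightarrow\quad d(x,x')\leq C\,\|\sigma_s(x)-\sigma_s(x')\|,
\end{equation}
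and $E_s$ embeds $\Delta\times[-\varepsilon_0,\varepsilon_0]$ for each round disc $\Delta\subset S$ of radius $r_0$.

Fix a small $\rho>0$ and $0<\varepsilon<\min\{\rho,\varepsilon_0\}$. Choose round discs $D_1,\dots,D_m\subset S$ of radius less than $r_0$, such that all the sets $\sigma_s(D_i)$ have diameter less than $\rho$, and a partition of unity $\psi_1,\dots,\psi_m$ on $S$ with $\psi_i$ supported in $\Int D_i$.

Divide $[0,1]$ into short intervals. If $[s,s']$ is one of them, then
$$\sigma_{s'}(\phi(x))=E_s(x,h(x))$$
for a diffeomorphism $\phi$ of $S$ which is $C^1$-close to the identity and a function $h$ with $|h|<\varepsilon/2$. Let $\eta=\varepsilon/(4m)$ and $h_i=\psi_i\cdot(h-m\eta)$. Let $\theta\colon\R\to[0,1]$ be equal to $0$ for $t\leq\frac13$ and to $1$ for $t\geq\frac23$. For $i=1,\dots,m$ consider the \emph{layer} $S\times[0,1]$ with the map
$$(x,t)\longmapsto E_s\Big(x,\ (i-1+t)\eta+\sum_{j<i}h_j(x)+\theta(t)h_i(x)\Big).$$
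This map has the pleat $D_i\times[\frac14,\frac34]$, with box $E_s(D_i\times[-\varepsilon,\varepsilon])$, and it is regular elsewhere. The $m$ layers form a \emph{block}, which starts with $\sigma_s$ and ends with $\sigma_{s'}\circ\phi$.

Attach the blocks one after the other to $W\setminus\Int B$, and close the last one with the unit ball mapped by the identity. Along each seam the two maps agree, are regular and go to opposite sides, so they define a smooth structure there. The maps $\phi$ are isotopic to the identity, so the resulting manifold is diffeomorphic to $W$ relative to $W\setminus\Int B$.

(2) We show that it is enough to take $\rho$ small. Let $Q$ be a pleat with base $D_i$ in the block starting at time $s_0$. Let $x_0$ be the centre of $D_i$ and $c=\sigma_{s_0}(x_0)$. The box of $Q$ is within distance $2\rho$ of $c$. Hence in the block starting at time $s$ only points lying over
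$$Z_s=\{x\in S\ |\ \|\sigma_s(x)-c\|\leq3\rho\}$$
can be mapped into this box.

By (\ref{unif}), two points of $Z_s$ are at distance at most $6C\rho$ or more than $r_0$. So $Z_s$ is covered by discs of radius $6C\rho$ whose centres lie in $Z_s$ and are more than $r_0$ apart. For small $\rho$ these discs are disjoint, and their complement $S_s$ is connected and has almost full measure.

The part of the block which lies over $S_s$ and outside the pleats is connected, because the faces of the layers meet no pleat and the discs $D_j$ are small. These parts meet for consecutive blocks, since the sets $S_s$ have almost full measure. For $s=s_0$ we can take $x_0$ as one of the centres. Then we can go radially from the side of $Q$ to a point over $S_{s_0}$, staying in the same layer and in a region where $E_{s_0}$ is injective. Thus $Q$ is left by a path ending at any prescribed point of $S_0\subset\partial B$.

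Finally, the distance from $c$ to one of $f(\gamma_1),f(\gamma_2)$ is at least half their mutual distance. For small $\rho$ that path starts in $S_0$, and its image misses the box of $Q$.
\end{proof}

Next we merge pleats whose boxes are disjoint.

\begin{lem}\label{merge}
Let $Q_0,\dots,Q_N$ be pleats of a pleated map $f$, with forms $\mu_0,\dots,\mu_N$ and with pairwise disjoint boxes, and let $f$ be regular on $Q_0$. For $i\geq1$ let $\gamma_i$ be an arc from the side of $Q_i$ to the side of $Q_0$, transverse to these sides and meeting the pleats only at its ends. Assume that $f$ embeds the disjoint union of the $\gamma_i$, and maps their interiors outside the boxes of $Q_0,\dots,Q_N$. Then every neighbourhood of $K=\bigcup Q_i\cup\bigcup\gamma_i$ contains a pleat $Q\supset K$ with
$$r(Q)\ \geq\ \int\mu_0\ \Big/\ \sum_{i=1}^N\int\mu_i^- .$$
\end{lem}

\begin{proof}
Place the bases $D_i$ disjointly in $\R^{n-1}$. Join each $D_i$, $i\geq1$, to $D_0$ by an arc $c_i$ whose ends correspond to those of $\gamma_i$, the arcs being disjoint and otherwise outside the discs. Lift $c_i$ to an arc $\wh c_i\subset\R^{n-1}\times(-1,1)$ whose ends correspond to those of $f(\gamma_i)$, and put
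$$\Delta=\bigcup D_i\cup\bigcup c_i,\qquad \wh K=\bigcup\,(D_i\times[-1,1])\cup\bigcup\wh c_i .$$
The embeddings $\Psi_i$ and suitable parametrizations $\wh c_i\to f(\gamma_i)$ give an injective map $\wh K\to\R^n$. All the $\Psi_i$ preserve orientation, so the normal frames at the two ends of each arc can be joined along it. Therefore this map extends to an orientation preserving embedding $\Psi$ of a neighbourhood of $\wh K$.

Near $K$ write $\Psi^{-1}\circ f=(y,F)$. The map $y$ is a submersion which sends $K$ onto $\Delta$, and its fibres meet $K$ in intervals or points. Choose a vector field tangent to these fibres, equal to $\partial_t$ on each $Q_i$, along which $F$ increases outside the interiors of the $Q_i$. Choose also a section of $y$ near $\Delta$ which maps $\Delta$ into $K$. The flow from this section gives coordinates $(y,t)$ near $K$.

In their respective coordinates, $K$ and $\wh K$ are compact sets which project onto $\Delta$ with convex fibres. Moreover $\Delta$ has arbitrarily small neighbourhoods which are discs. Hence both sets have arbitrarily small neighbourhoods bounded by two smooth graphs over a disc. Choose first such a neighbourhood of $\wh K$, and then such a neighbourhood $Q$ of $K$, over a disc $D$, which $\Psi^{-1}\circ f$ maps into the interior of the first. After rescaling the vertical coordinates, $Q$ is a pleat with base $D$.

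Its form $\mu$ satisfies $\mu\geq\mu_i$ on $D_i$, and $\mu>0$ outside the interiors of $D_1,\dots,D_N$. The estimate follows by taking for $D'$ a small neighbourhood of the discs $D_1,\dots,D_N$ joined by thin bands.
\end{proof}

We now introduce a model which fits into every pleat whose ratio is not too small.

\begin{notation}
Let $\theta$ be as in the proof of Lemma \ref{existence}, and let $\beta\colon\R^{n-1}\to[0,1]$ be equal to $1$ for $\|y\|\leq1$ and to $0$ for $\|y\|\geq\frac32$. For $R>1$ put
$$w_R(y,t)=\big(y,\ t-R\,\beta(y)\,\theta(t)\big),$$
$$P=\{\|y\|\leq3\}\times[0,1],\qquad \wh P=\{\|y\|\leq4\}\times[-1,2].$$
\end{notation}

The map $w_R$ is pleated on $P$. It has the single pleat $\{\|y\|\leq2\}\times[\frac14,\frac34]$, with box $\{\|y\|\leq2\}\times[-R,1]$, and it is the identity where $\|y\|\geq2$.

\begin{lem}\label{fit}
Let $Q$ be a pleat of $f$ with $(R-1)\,r(Q)>4^{n-1}$. Then there exist
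\begin{enumerate}
\item an extension $\wh w\colon\wh P\to\R^n$ of $w_R|_P$ which is regular on $\wh P\setminus\Int P$,
\item an orientation preserving diffeomorphism $\iota\colon\wh P\to Q$,
\item an embedding $\Theta\colon\Omega\to\R^n$ with constant positive Jacobian determinant, where $\Omega$ is a ball with $f(Q)\subset\Int\Omega$,
\end{enumerate}
such that $\wh w=\Theta\circ f\circ\iota$ near $\partial\wh P$.
\end{lem}

\begin{proof}
Let $\omega$ be the volume of the unit disc of $\R^{n-1}$, and let $k=1-R\beta$. By hypothesis there are a disc $D'$ as in the definition of the ratio and a number $\lambda>0$ such that
$$\int_D\mu^-<\lambda(R-1)\omega,\qquad \lambda\,4^{n-1}\omega<\int_{D\setminus D'}\mu .$$
Identify $D$ and $D'$ with the discs of radii $4$ and $1$ centred at the origin. We claim that this identification can be chosen so that
\begin{equation}\label{dom}
\mu>\lambda k\,dy\qquad\text{on }D.
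\end{equation}

On $D'$, the first inequality gives a form $\nu'>\mu^-$ which has the same integral as $\lambda(R-1)\,dy$ and agrees with it near $\partial D'$. On $D\setminus\Int D'$ we have $k\leq1$, and $k<0$ near $\partial D'$. So the second inequality gives there a positive form $\nu>\lambda k\,dy$ which has the same integral as $\mu$ and agrees with it near $\partial D'$. By Theorem \ref{soft}(3) there is a diffeomorphism $\phi$ of $D$, equal to the identity near $\partial D'$, such that
$$\phi^*\nu'=\lambda(R-1)\,dy\ \text{ on }D',\qquad \phi^*\mu=\nu\ \text{ on }D\setminus D'.$$
On $D'$ we get $\phi^*\mu>-\phi^*\nu'=\lambda k\,dy$. Hence (\ref{dom}) holds after reparametrizing by $\phi$.

Extend $\Psi$ slightly, and define $\Theta$ on a ball around the box by
$$\Theta(\Psi(y,z))=\Big(y,\ c(y)+\frac1\lambda\int_0^zJ(y,u)\,du\Big),$$
with a function $c$ to be chosen. This is an embedding with Jacobian determinant $1/\lambda$. Let $\iota(y,t)=(y,\frac{t+1}3)$ and write $\Theta\circ f\circ\iota=(y,G)$. By (\ref{dom}) we have $G(y,2)-G(y,-1)>k(y)$, so we can choose $c$ in such a way that
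$$G(y,-1)<0,\qquad k(y)<G(y,2).$$
The last component of $w_R$ equals $0$ at $t=0$ and $k(y)$ at $t=1$. Thus it extends from $D\times[0,1]$ to a function $H$ on $\wh P$ which agrees with $G$ near $t=-1$ and $t=2$, and has $\partial_tH>0$ for $t\notin(0,1)$. For $y$ near $\partial D$ both $\partial_tH$ and $\partial_tG$ are positive. There we interpolate from $H$ to $G$ by means of a cut-off function of $y$. The resulting map $\wh w=(y,H)$ has the required properties.
\end{proof}

The last ingredient is a piece which can replace a ball and carries a boundary component modelled on $\partial P$.

\begin{lem}\label{cell}
Let $R>1$. There exist a compact oriented manifold $Z$ with corners, obtained from $S^2\times S^{n-2}$ by removing two open balls, a round ball $U_0\subset\R^n$ and a pleated map $f\colon Z\to U_0$ with all its boxes in $\Int U_0$, such that:
\begin{enumerate}
\item $f$ maps a collar of one boundary component $\partial_0Z$ diffeomorphically onto a collar of $\partial U_0$ in $U_0$;
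\item a collar of the other boundary component is identified with a collar of $\partial P$ in $P$, and $f=w_R$ on it;
\item each pleat is left by a path ending on $\partial_0Z$.
\end{enumerate}
\end{lem}

\begin{proof}
Realize $X=S^2\times S^{n-2}$ as the boundary of a tubular neighbourhood of the unit sphere $S^2\subset\R^3\subset\R^{n+1}$. Its Gauss map $\gamma\colon X\to S^n$ is covered by the tautological fibrewise isomorphism $TX\to TS^n$. The vector $e_1$ has exactly two preimages $p_1,p_2$, which lie over $\pm e_1\in S^2$. At these points $d\gamma$ is invertible, with $0$ and $2$ negative eigenvalues respectively. So we can deform the tautological isomorphism until it equals $d\gamma$ near $p_1$ and $p_2$.

Compose with the stereographic projection from $e_1$, and apply Theorem \ref{soft}(1) to $V=X\setminus\{p_1,p_2\}$ and to the foliation of $\R^n$ by points. For a suitable orientation of $V$ we get a regular map $f$, defined outside a small ball $B\subset V$, which sends a neighbourhood of each end of $V$ diffeomorphically onto a neighbourhood of infinity. Its differential extends over $B$ as a fibrewise isomorphism, so it is null-homotopic on $\partial B$.

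Choose two paths from $\partial B$ to the first end whose images eventually follow two different rays through the origin. Since $n\geq3$, we can assume that the images are disjoint, hence at positive distance. By Lemma \ref{existence}, $f$ extends to a pleated map on $V$ such that each pleat is left by a path going to the first end.

Cut off both ends along the boundary of a large round ball $b\subset\R^n$. We obtain a compact manifold $V_0$ whose two boundary components are mapped onto $\partial b$. If $b$ is large enough, it contains $f(V_0)$, its interior contains all the boxes, and the above paths exit $V_0$ only through the first boundary component. After a homothety and a translation we can assume that
$$b\subset\{2<\|y\|<3\}\times(0,1).$$
Let $U_0$ be a large round ball, and set
$$Z=(U_0\setminus\Int b)\ \cup\ V_0\ \cup\ (P\setminus\Int b).$$
Here the first piece is attached to the first boundary component of $V_0$ and is mapped by the identity, while the last piece is attached to the second one and is mapped by $w_R$.

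Properties (1) and (2) are clear, and so is (3) for the pleats in $V_0$. The box of the pleat in $P$ is convex and disjoint from $b$. So we can leave this pleat by going to $\partial b$ within $\{\|y\|>2\}$, crossing $V_0$ outside its pleats, and going on to $\partial U_0$ outside the box.
\end{proof}

\section{Main result}

Put $Y=(S^1\times S^{n-1})\,\#\,(S^2\times S^{n-2})$, and write $M\#NY$ for the connected sum of $M$ with $N$ copies of $Y$. Since $\chi(Y)=\chi(S^n)$, we have
\begin{equation}\label{chi}
\chi(M\#NY)=\chi(M).
\end{equation}

\begin{teo}\label{main}
Let $M$ be a closed connected manifold of dimension $n\geq3$ whose tangent bundle admits a flat connection. Then for all sufficiently large $N$ the manifold $M\#NY$ has a polynomial atlas of degree at most $2$.
\end{teo}

\begin{proof}
The horizontal foliation $\calF$ of the total space of $TM$ is transversely affine, and its normal bundle along the zero section is $TM$. By Theorem \ref{soft}(1), the resulting isomorphism $TM\to N\calF$ is homotopic, outside a point $p$, to one induced by a map transverse to $\calF$. That map defines an affine structure on $M\setminus\{p\}$.

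Let $B\subset\Int B^+$ be two concentric balls around $p$. The shell $B^+\setminus\Int B$ is simply connected, so near it the affine structure is given by a single immersion $f$ into $\R^n$. Orient $B^+$ so that $f$ is regular. By homotopy extension the new isomorphism $TM\to N\calF$ extends from $M\setminus\Int B$ over $B$, and over $B$ the pull-back of the flat bundle $N\calF$ is trivial. Hence $df$ is null-homotopic on $\partial B$. By Lemma \ref{existence}, $f$ extends from the shell to a pleated map on $B^+$, say with $l$ pleats. All the modifications below take place in $\Int B$.

Choose $R>1$ so large that each of these $l$ pleats satisfies
\begin{equation}\label{big}
(R-1)\,r(Q)>4^{n-1}.
\end{equation}
Let $Z$ be given by Lemma \ref{cell} for this $R$, let $L$ be the number of its pleats, and fix any $N\geq l+L$.

\medskip
\noindent\underline{Creation of $N$ boundary components}.
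Take a ball $U\subset\Int B$, disjoint from the pleats, which $f$ identifies with a round ball of $\R^n$. In its interior choose disjoint cubes $K_1,\dots,K_{N-l}$. We regard each of them as a pleat on which $f$ is regular, with a box slightly taller than the cube. These pleats have infinite ratio.

Choose also $N$ disjoint round balls $U_1,\dots,U_N\subset\Int U$ of a small radius $s$, away from the boxes of the cubes. Replace each $U_i$ by a copy $Z_i$ of $Z$, mapped to $\R^n$ by the map of Lemma \ref{cell} followed by the positive homothety and translation which take $U_0$ to $U_i$. We obtain a manifold $W$ with a pleated map, still denoted by $f$. It is $B^+\#N(S^2\times S^{n-2})$ with $N$ open balls removed, and each new boundary component is a scaled copy of $\partial P$.

\medskip
\noindent\underline{Reduction to $N$ pleats}.
For $1\leq j\leq L$ let $Q_{ij}$ be the $j$-th pleat of $Z_i$. Its box lies in $U_i$. So, for fixed $j$, the boxes of $K_j,Q_{1j},\dots,Q_{Nj}$ are pairwise disjoint.

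By Lemma \ref{cell}(3), $Q_{ij}$ is left by a path in $Z_i$ ending on $\partial U_i$, and the image of this path lies in $U_i$. Continue the path in $U$ to the side of $K_j$, outside the balls $U_1,\dots,U_N$ and the boxes of the cubes. The map $f$ is regular along all these paths, and $n\geq3$. Hence after a small perturbation they are disjoint arcs whose union is embedded by $f$.

Lemma \ref{merge} now replaces $K_j,Q_{1j},\dots,Q_{Nj}$ by a single pleat. We can take the $L$ pleats so obtained disjoint from each other and from the remaining ones. The integral of the negative part of the form of $Q_{ij}$ is at most $cs^n$, where $c$ depends only on $Z$ and its map. So the $j$-th new pleat has ratio at least
$$\frac{\operatorname{vol}(K_j)}{Nc\,s^n}.$$
The cubes were chosen before $s$, so (\ref{big}) holds if $s$ is small enough.

We are left with the $l$ original pleats, the $L$ merged ones and the $N-l-L$ unused cubes. Thus $f$ has exactly $N$ pleats $Q_1,\dots,Q_N$, and all of them satisfy (\ref{big}).

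\medskip
\noindent\underline{Gluing}.
Apply Lemma \ref{fit} to each $Q_i$, and enlarge $W$ by attaching $\wh P\setminus\Int P$ to its $i$-th new boundary component, with the corresponding scaled copy of $\wh w$. Then remove the interiors of $Q_1,\dots,Q_N$. This gives a manifold $W'$ with a map $f'\colon W'\to\R^n$ which is regular everywhere.

Besides $\partial B^+$, the boundary of $W'$ consists of the $\partial Q_i$ and of $N$ copies $\Gamma_i$ of $\partial\wh P$. On a collar of $\Gamma_i$ we have
\begin{equation}\label{match}
f'=\Theta_i\circ f\circ\iota_i ,
\end{equation}
where $\iota_i$ maps this collar onto a collar of $\partial Q_i$ in $Q_i$, and $\Theta_i$ is an embedding, with constant positive Jacobian determinant, of a ball around $f(Q_i)$.

Glue $\Gamma_i$ to $\partial Q_i$ by $\iota_i$ for each $i$. The manifold $W'$ is $B^+\#N(S^2\times S^{n-2})$ with $2N$ open balls removed. The gluing maps extend over these balls and are compatible with the orientation. Hence each gluing adds a summand $S^1\times S^{n-1}$, and the result is $B^+\#NY$. Putting back $M\setminus B^+$, we get $M\#NY$.

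\medskip
\noindent\underline{Construction of the atlas}.
By Lemma \ref{approx} there is a tame automorphism $g_i$ which is arbitrarily $C^1$-close to $\Theta_i$ on $f(Q_i)$. Let $\kappa_i$ be a cut-off function supported in the collar where (\ref{match}) holds and equal to $1$ near $\Gamma_i$. Replace $f'$ on this collar by
$$f'+\kappa_i\cdot(g_i-\Theta_i)\circ f\circ\iota_i .$$
The new map is still regular, and it equals $g_i\circ f\circ\iota_i$ near $\Gamma_i$. Together with the affine structure outside $B$, it defines an affine structure on the complement of the hypersurfaces $\Gamma_i$ in $M\#NY$. The charts on the two sides of $\Gamma_i$ extend across it and differ by $g_i$. So we have a polynomial atlas.

It remains to lower the degree. By Theorem \ref{groups}(2) we can write $g_i=q_m\circ\dots\circ q_1$, where $m\geq2$ and each $q_a$ and its inverse have degree at most $2$. In the collar where $f'=g_i\circ f\circ\iota_i$, take $m$ disjoint spheres parallel to $\Gamma_i$, numbered starting from $\Gamma_i$. Between $\Gamma_i$ and the first sphere use as charts the local restrictions of $f\circ\iota_i$. Between the $a$-th sphere and the next use those of $q_a\circ\dots\circ q_1\circ f\circ\iota_i$. Beyond the last sphere keep those of $f'$.

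Now the affine structure extends across $\Gamma_i$, and crossing the $a$-th sphere changes the charts by $q_a$. Take the charts so small that two overlapping ones together meet at most one of the spheres. Then each transition map is locally either affine or the composition of one $q_a^{\pm1}$ with affine maps.
\end{proof}

Since closed orientable $3$-manifolds are parallelizable, we get in particular:

\begin{cor}
If $M$ is a closed connected orientable $3$-manifold, then $M\#2N(S^1\times S^2)$ has a polynomial atlas of degree at most $2$ for all large $N$.
\end{cor}

In even dimension we can apply Theorem \ref{main} to the manifolds provided by the following result of Smillie \cite{Smi}:

\begin{teo}\label{smillie}
For each even $n\geq4$ there exists a closed connected $n$-manifold with non-zero Euler characteristic whose tangent bundle admits a flat connection.
\end{teo}

Combining Theorems \ref{main} and \ref{smillie} with (\ref{chi}) and Proposition \ref{surfaces}, we answer the question of the Introduction in all even dimensions:

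\begin{cor}\label{chern}
For each even $n\geq4$ there exists a closed $n$-manifold with non-zero Euler characteristic which has a polynomial atlas of degree at most $2$. For $n=2$ there is no such manifold, whatever the degree of the atlas.
\end{cor}

\begin{ex}
{\rm Let $\Sigma_3$ be the closed orientable surface of genus $3$. Smillie's four-dimensional example is $(\Sigma_3\times\Sigma_3)\#6(S^1\times S^3)$. Therefore, for all large $N$, the manifold
$$(\Sigma_3\times\Sigma_3)\ \#\ (N+6)(S^1\times S^3)\ \#\ N(S^2\times S^2)$$
has an atlas with transition maps of degree at most $2$. Its Euler characteristic is $16-2(N+6)+2N=4$.}
\end{ex}

\begin{thebibliography}{99}

\bibitem{And} E. Anders\'en, \emph{Volume-preserving automorphisms of $\mathbb C^n$}, Complex Variables Theory Appl. 14 (1990), 223--235.

\bibitem{Ban} A. Banyaga, \emph{Formes-volume sur les vari\'et\'es \`a bord}, Enseign. Math. 20 (1974), 127--131.

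\bibitem{Beno} Y. Benoist, \emph{Une nilvari\'et\'e non affine}, J. Differential Geom. 41 (1995), 21--52.

\bibitem{BD} Y. Benoist and K. Dekimpe, \emph{The uniqueness of polynomial crystallographic actions}, Math. Ann. 322 (2002), 563--571.

\bibitem{Ben} J.-P. Benz\'ecri, \emph{Sur les vari\'et\'es localement affines et localement projectives}, Bull. Soc. Math. France 88 (1960), 229--332.

\bibitem{BEM} M. S. Borman, Y. Eliashberg and E. Murphy, \emph{Existence and classification of overtwisted contact structures in all dimensions}, Acta Math. 215 (2015), 281--361.

\bibitem{BG} M. Bucher and T. Gelander, \emph{The generalized Chern conjecture for manifolds that are locally a product of surfaces}, Adv. Math. 228 (2011), 1503--1542.

\bibitem{DI} K. Dekimpe and P. Igodt, \emph{Polycyclic-by-finite groups admit a bounded-degree polynomial structure}, Invent. Math. 129 (1997), 121--140.

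\bibitem{EM-wr} Y. Eliashberg and N. Mishachev, \emph{Wrinkling of smooth mappings and its applications. I}, Invent. Math. 130 (1997), 345--369.

\bibitem{EM-book} Y. Eliashberg and N. Mishachev, \emph{Introduction to the $h$-principle}, Grad. Stud. Math. 48, Amer. Math. Soc., 2002.

\bibitem{vdE} A. van den Essen, \emph{Polynomial automorphisms and the Jacobian conjecture}, Progr. Math. 190, Birkh\"auser, 2000.

\bibitem{Gro} M. Gromov, \emph{Partial differential relations}, Springer, 1986.

\bibitem{Kli} B. Klingler, \emph{Chern's conjecture for special affine manifolds}, Ann. of Math. 186 (2017), 69--95.

\bibitem{KS} B. Kostant and D. Sullivan, \emph{The Euler characteristic of an affine space form is zero}, Bull. Amer. Math. Soc. 81 (1975), 937--938.

\bibitem{Mil} J. Milnor, \emph{On the existence of a connection with curvature zero}, Comment. Math. Helv. 32 (1958), 215--223.

\bibitem{Mos} J. Moser, \emph{On the volume elements on a manifold}, Trans. Amer. Math. Soc. 120 (1965), 286--294.

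\bibitem{Smi} J. Smillie, \emph{Flat manifolds with non-zero Euler characteristics}, Comment. Math. Helv. 52 (1977), 453--455.

\bibitem{Sul} D. Sullivan, \emph{A generalization of Milnor's inequality concerning affine foliations and affine manifolds}, Comment. Math. Helv. 51 (1976), 183--189.

\bibitem{Tur} D. Turaev, \emph{Polynomial approximations of symplectic dynamics and richness of chaos in non-hyperbolic area-preserving maps}, Nonlinearity 16 (2003), 123--135.

\end{thebibliography}

\end{document}
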